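\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Par}{\mathscr P}
\newcommand{\RPar}{\mathscr{RP}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\defect}{def}

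\begin{document}

\title[Graded decomposition numbers]{Graded decomposition numbers from classical Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brundan and Kleshchev that computes
the decomposition numbers of graded Specht modules for cyclotomic Hecke algebras
in characteristic zero. It uses the Hodge theory of a tower of projective bundles
in place of Ariki's theorem and perverse sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux, Leclerc and Thibon \cite{LLT} conjectured that the decomposition
numbers of Iwahori--Hecke algebras of type $A$ at a complex $e$th root of unity
are the values at $q=1$ of certain polynomials $d_{\la,\mu}(q)$. These come from the
canonical basis of a highest weight module $V(\La)$ for
$U_q(\widehat{\mathfrak{sl}}_e)$. Ariki \cite{A} proved the conjecture, for all cyclotomic
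Hecke algebras, using the geometric representation theory of affine Hecke algebras.

The variable $q$ was explained by the graded algebras $R_\al$ of Khovanov and Lauda
\cite{KL} and Rouquier \cite{R1}. Their cyclotomic quotients $R^\La_\al$ are the blocks of
cyclotomic Hecke algebras \cite{BK1}, and the Specht modules have graded lifts
$S(\mu)$ \cite{BKW}. Brundan and Kleshchev \cite[Theorem 5.14, Corollary 5.15]{BK2}
then showed that in characteristic zero the self-dual irreducible modules $D(\la)$ correspond to
the dual-canonical basis of $V(\La)$, and that
$$
[S(\mu):D(\la)]_q=d_{\la,\mu}(q).
$$
Their proof starts from Ariki's theorem. It also needs the categorification of $V(\La)$
and a triangular bar-involution on higher level Fock space.
A second route goes through the theorem of Varagnolo and Vasserot \cite{VV} and Rouquier \cite{R2}, which
identifies $R_\al$ with the Ext-algebra of Lusztig's sheaves \cite{L}.
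Both routes rest on the decomposition theorem for perverse sheaves \cite{BBD}.

In this article we prove the theorem of Brundan and Kleshchev, for all levels and all $e$, without any of these tools.
The main point is that the endomorphism algebra of an indecomposable projective graded
$R^\La_\al$-module has only scalars in degrees $\leq 0$. To see this, we write
$e(\bi)R_\al e(\bi)$ as a quotient of an algebra $A$ of operators on polynomials, defined by
the condition that they preserve one principal ideal. In degrees $\le 0$, the algebra $A$
is the endomorphism algebra of $H^*(X)$ as an $H^*(Y)$-module, for an explicit map
$X\to Y$ between towers of projective bundles. We decompose this module by letting a K\"ahler metric on $X$
degenerate to one pulled back from $Y$. The limit is controlled by the Gram--Schmidt process and one trace identity.

The only geometry we quote is classical: the Hodge theory of a compact K\"ahler manifold, and the cohomology of
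Grassmannians and projective bundles. On the algebraic side we quote the basis theorems
for $R_\al$ and $R_\al^\La$, the crystal basis theory that defines $d_{\la,\mu}(q)$, and,
to compare two labellings, Grojnowski's branching rule. These algebraic results hold
equally for Hecke algebras in positive characteristic, where the theorem fails.

Several ideas are borrowed. Studying projective modules through modules over a cohomology ring
is Soergel's method \cite{So}, and its combination with Hodge theory is central to \cite{EW}.
Our varieties are projective completions of Lusztig's \cite{L}. Lemma~\ref{commutant}
is in the spirit of the description of Hecke algebras in \cite{GKV}.
Decompositions like Theorem~\ref{split} are known from \cite{BBD,dCM}. The closest work is that of
Amini, Huh and Larson \cite{AHL}, who obtain them for abstract Lefschetz modules by an induction modelled on \cite{dCM}.
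We give a direct proof, which adapts the asymptotic analysis of Hodge norms
in \cite{Sch,CKS} and ends with Deligne's splitting argument \cite{D}.
It is also known that positivity of the graded Cartan matrix forces the irreducible modules to give
the dual-canonical basis; see \cite[$\S$2]{HM} and \cite[$\S$3.5]{M}. We include that short argument.
What we believe to be new is the reduction to the cohomology of $X$, together with the proof given for Theorem~\ref{split}.

The article is arranged as follows. Section 2 fixes notation and states the algebraic results that we quote.
Section 3 contains the Hodge theory and is independent of the rest.
Section 4 applies it to $R^\La_\al$. The main theorem is stated in full and proved in $\S$\ref{smain}.

\section{Review of the algebraic background}

Fix an integer $e$ with $e=0$ or $e\geq 2$, and set $I:=\Z/e\Z$.
We use the simple roots $\al_i$, fundamental weights $\La_i$ and invariant form $(.,.)$
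attached to the quiver with an arrow $i\to i+1$ for each $i\in I$.
Fix $(k_1,\dots,k_l)\in I^l$ and set $\La:=\La_{k_1}+\cdots+\La_{k_l}$.
Let $\al=\sum_i n_i\al_i$, with $n_i\ge0$, be of height $d$, and let $I^\al$ be the set of
$\bi\in I^d$ with $\al_{i_1}+\cdots+\al_{i_d}=\al$.
Unless stated otherwise, the ground field $F$ is algebraically closed of characteristic zero.

We write $\HOM$ and $\END$ for graded spaces of homomorphisms. The Grothendieck
groups $[\Rep]$ and $[\Proj]$, of finite dimensional and of finitely generated projective graded modules, are modules over
$\mathscr A:=\Z[q,q^{-1}]$, with $q$ shifting degrees up by one.

\subsection{The algebras $R_\al$ and $R^\La_\al$}\label{sklr}
The algebra $R_\al$ is defined over any field. It has generators $e(\bi)$ for $\bi\in I^\al$, $y_1,\dots,y_d$ and
$\psi_1,\dots,\psi_{d-1}$, and it is graded by $\deg e(\bi)=0$, $\deg y_r=2$ and
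$\deg\psi_re(\bi)=-(\al_{i_r},\al_{i_{r+1}})$. We follow the sign conventions of \cite{BK1}.
In place of the relations we use two facts from \cite[$\S$2.3]{KL} and \cite[$\S$3.2]{R1}.

First, $R_\al$ acts faithfully on $\bigoplus_{\bj\in I^\al}F[y_1,\dots,y_d]1_\bj$.
The $e(\bj)$ act as the projections, the $y_r$ act by multiplication, and
\begin{equation}\label{polyrep}
\psi_r(p1_\bj)=
\begin{cases}
\dfrac{s_rp-p}{y_r-y_{r+1}}\,1_\bj&\text{if $j_r=j_{r+1}$,}\\[2mm]
(y_{r+1}-y_r)(s_rp)1_{s_r\bj}&\text{if $j_r=j_{r+1}+1$,}\\
(s_rp)1_{s_r\bj}&\text{otherwise,}
\end{cases}
\end{equation}
where $s_r=(r\ r{+}1)\in\Sigma_d$. This is a graded module if $1_\bj$ is put in degree
$-\#\{a<b\mid j_b=j_a+1\}$.

Second, choose a reduced word for each $w\in\Sigma_d$ and let $\psi_w$ be the corresponding product
of the $\psi_r$. Then the elements $y_1^{m_1}\cdots y_d^{m_d}\psi_we(\bi)$ form a basis of $R_\al$.

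The finite dimensional algebra $R^\La_\al$ is the quotient of $R_\al$ by the relations
$y_1^{(\La,\al_{i_1})}e(\bi)=0$. The anti-automorphism fixing the generators defines a duality on its modules.
The $q$-character of a finite dimensional graded module $M$ is
$\ch M:=\sum_\bi(\qdim e(\bi)M)\,\bi$. If $M$ is self-dual, then $\ch M$ is fixed by $q\mapsto q^{-1}$.

\subsection{Graded Specht modules}\label{sspecht}
The node in row $a$ and column $b$ of the $m$th component of an $l$-multipartition has residue $k_m+b-a\in I$.
Let $\Par_\al$ be the set of $l$-multipartitions with $n_i$ nodes of residue $i$ for each $i$, and let
$\unlhd$ be the dominance order. Components are drawn from top to bottom.
For a removable $i$-node $A$ of $\mu$, let $d_A(\mu)$ be the number of addable $i$-nodes below $A$
minus the number of removable $i$-nodes below $A$. For an addable $i$-node $B$, define $d^B(\mu)$
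in the same way using the nodes above $B$.

A standard $\mu$-tableau $\mathtt T$ has a residue sequence $\bi^{\mathtt T}$. Its degree
is $d_A(\mu)+\deg\mathtt T'$, where $A$ contains the largest entry and $\mathtt T'$ is
$\mathtt T$ with $A$ removed; the empty tableau has degree $0$.
The graded Specht module of \cite{BKW} satisfies
\begin{equation}\label{chspecht}
\ch S(\mu)=\sum_{\mathtt T}q^{\deg\mathtt T}\,\bi^{\mathtt T}.
\end{equation}
Hu and Mathas \cite[Main Theorem, Corollary 5.10]{HM} showed that $R^\La_\al$ is a graded cellular algebra
with cell modules $S(\mu)$, $\mu\in\Par_\al$. By \cite[$\S$2]{HM}, this has the following formal consequences.
\begin{itemize}
\item[(S1)] There is a subset $\mathscr K_\al\subseteq\Par_\al$ such that $S(\la)$ has a self-dual irreducible
head $D(\la)$ for each $\la\in\mathscr K_\al$. Up to shift, these are all the irreducible graded modules, without repetition.
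\item[(S2)] The graded multiplicity $m_{\la,\mu}(q):=[S(\mu):D(\la)]_q$ is $1$ if $\la=\mu$, and is $0$ unless $\la\unlhd\mu$.
\item[(S3)] The projective cover $P(\la)$ of $D(\la)$ satisfies
$\qdim\END(P(\la))=\sum_{\mu}m_{\la,\mu}(q)^2$.
\end{itemize}

\subsection{The dual-canonical basis}\label{sdcb}
Let $V(\La)$ be the irreducible module of highest weight $\La$ for the quantum group over $\Q(q)$ attached to our quiver,
with highest weight vector $v_\La$. It has a bar-involution that fixes $v_\La$, inverts $q$, and commutes with the $E_i$ and $F_i$.
It also has a non-degenerate symmetric bilinear form with $(v_\La,v_\La)=1$ and $(E_iv,v')=(v,F_iv')$.

Fock space has a basis $\{M_\mu\}$ indexed by all $l$-multipartitions, with
\begin{equation}\label{fock}
E_iM_\mu=\sum_Aq^{d_A(\mu)}M_{\mu\setminus A},\qquad
F_iM_\mu=\sum_Bq^{-d^B(\mu)}M_{\mu\cup B},
\end{equation}
summing over removable and addable $i$-nodes respectively. Let $S_\mu$ be the image of $M_\mu$ under the
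homomorphism onto $V(\La)$ that sends $M_\varnothing$ to $v_\La$.

The $M_\mu$ give an upper crystal basis at $q=0$ \cite{MM,JMMO}. We write $\tilde e_i$ and $\eps_i$ for
its crystal data. The multipartitions in the connected component of $\varnothing$ are called \emph{restricted}, and
$\RPar_\al$ is the set of those in $\Par_\al$.
They label the canonical basis $\{G_\la\}$ of $V(\La)$ and its dual basis $\{D_\la\}$.
Let $V(\La)_{\mathscr A}$ and $V(\La)^*_{\mathscr A}$ be the $\mathscr A$-spans of these two bases.
The polynomials in the main theorem are defined by
\begin{equation}\label{ddef}
S_\mu=\sum_{\la\in\RPar_\al}d_{\la,\mu}(q)D_\la\qquad(\mu\in\Par_\al).
\end{equation}
We need three facts from Kashiwara's algebraic theory \cite{Ka1,Ka2}.
\begin{itemize}
\item[(V1)] Each $G_\la$ and each $D_\la$ is bar-invariant.
\item[(V2)] $d_{\la,\mu}(q)\in\delta_{\la,\mu}+q\Z[q]$.
\item[(V3)] $E_iD_\la$ is $[\eps_i(\la)]D_{\tilde e_i\la}$ plus a combination of $D_\nu$'s with
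$\eps_i(\nu)<\eps_i(\la)-1$, where $[n]$ is the quantum integer \cite[Proposition 5.3.1]{Ka2}.
\end{itemize}
Here is why (V2) holds. The map from Fock space respects crystal bases \cite[Theorem 3.3.1]{Ka2}, so
$d_{\la,\mu}(q)$ is regular at $q=0$ with value $\delta_{\la,\mu}$. Also $d_{\la,\mu}(q)=(G_\la,S_\mu)$ lies in $\mathscr A$.
Indeed, $G_\la$ is an $\mathscr A$-combination of monomials in the divided powers $F_i^{(n)}$ applied to $v_\La$, and
the $E_i^{(n)}$ preserve the $\mathscr A$-span of the $M_\mu$.

\subsection{Branching rules}\label{sbr}
The $i$-restriction functor $e_i$ takes an $R^\La_{\al+\al_i}$-module $M$ to the $R^\La_\al$-module
$\bigoplus_{\bj\in I^\al}e(\bj i)M$. Its left adjoint is the $i$-induction functor $f_i$.
Set $\eps_i(M):=\max\{k\mid e_i^kM\neq0\}$.
For irreducible $L$, Grojnowski \cite{G} proved the following; see also \cite{K} and \cite[Proposition 5.20]{CR}.
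\begin{itemize}
\item[(B1)] If $e_iL\ne0$, its socle $L'$ is irreducible and $\eps_i(L')=\eps_i(L)-1$.
\item[(B2)] If $f_iL\neq 0$, its head and socle are irreducible, and isomorphic up to shift.
\end{itemize}

\section{Degenerating K\"ahler metrics}

Call a graded algebra \emph{positive} if it is zero in negative degrees and its degree zero part is
finite dimensional and semisimple (possibly zero). The goal of this section is the following.

\begin{Theorem}\label{split}
Let $\pi:X\to Y$ be a morphism of connected smooth complex projective varieties. Assume that the cohomology
of $X$ is spanned by classes of type $(p,p)$. Set $H:=H^*(X,\R)$ and $B:=\pi^*H^*(Y,\R)$.
Then $H$ is a direct sum of graded $B$-modules $H_j$ such that each algebra $\END_B(H_j)$ is positive.
\end{Theorem}

We often use an elementary fact about an $\mathfrak{sl}_2$-triple $(x,h,x^-)$ of operators on a finite dimensional space.
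\begin{itemize}
\item[($*$)] If $f\neq0$ commutes with $x$ and $[h,f]=kf$, then $k\geq0$ and $f$ generates an irreducible
$\mathfrak{sl}_2$-module of dimension $k+1$. In particular, $f$ commutes with $x^-$ if $k=0$.
\end{itemize}
The \emph{Weyl element} of the triple is $\exp(x)\exp(-x^-)\exp(x)$.

\subsection{Input from Hodge theory}
Let $n:=\dim X$, and let $h$ act on $H^k(X,\R)$ as $k-n$. We identify classes with the operators of multiplication by them.
Define $Q(a,b):=(-1)^p\int_X ab$ for $a\in H^{2p}(X,\R)$. Write $f'$ for the adjoint of an operator $f$, so that
$Q(fa,b)=Q(a,f'b)$. Then $h'=-h$, and $b'=\pm b$ for every homogeneous class $b$.

A K\"ahler form $\omega$ on $X$, of class $\ell$, gives an inner product $(.,.)$ on $H$, namely the $L^2$-product of harmonic
representatives. Write $f^\dagger$ for the adjoint with respect to it. We use the following facts; see \cite[$\S\S$1.2, 3.1--3.3]{H}.
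\begin{itemize}
\item[(H1)] The norm of a class is the least $L^2$-norm of a closed form representing it. Hence the operator norm
of the class of a closed form $\beta$ is at most a constant, depending only on $n$, times $\sup_X|\beta|_\omega$.
\item[(H2)] $h^\dagger=h$, and $(\ell,h,\ell^\dagger)$ is an $\mathfrak{sl}_2$-triple.
\item[(H3)] $(a,b)=Q(a,wb)$, where $w$ is the Weyl element of this triple. Hence $f^\dagger=w^{-1}f'w$ for every operator $f$.
\end{itemize}
Statement (H3) is Weil's formula for the Hodge star \cite[Proposition 1.2.31]{H}. Indeed, if $a$ is primitive of type $(p,p)$
and $m=n-2p$, then the Hodge star and $w$ send $\ell^ja/j!$ to $(-1)^p$ and $(-1)^j$ times $\ell^{m-j}a/(m-j)!$, respectively.

\subsection{The limit}
Choose K\"ahler forms $\omega_X$ on $X$ and $\omega_Y$ on $Y$. We apply the above to
$\omega_t:=\pi^*\omega_Y+t^2\omega_X$ for $t>0$. Its class is
$$
\ell=z+\eta,\qquad\text{where } z:=\pi^*[\omega_Y]\in B\text{ and }\eta:=t^2[\omega_X].
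$$
The operator $\ell^\dagger$ is the unique operator of degree $-2$ solving the linear equation $[\ell,\ell^\dagger]=h$. So it is a rational function of $t^2$,
and by (H3) so is the inner product. Set
$$
\nabla:=t\,\frac{d}{dt},\qquad \sigma:=[\eta,\ell^\dagger].
$$

\begin{Lemma}\label{vary}
We have $[\sigma,\ell]=2\eta$ and $\sigma^\dagger=\sigma$. For $H$-valued functions $a,b$ of $t$,
\begin{equation}\label{leibniz}
\nabla(a,b)=(\nabla a,b)+(a,\nabla b)-2(a,\sigma b).
\end{equation}
\end{Lemma}

\begin{proof}
The Jacobi identity gives $[\sigma,\ell]=[\eta,-h]=2\eta$. By ($*$), $\sigma$ is a vector of weight zero in the three dimensional
module generated by $\eta$, so $\sigma w=-w\sigma$.
The derivation $\nabla-\ad\sigma$ kills $\ell$ and $h$. Its value on $\ell^\dagger$ therefore commutes with $\ell$ and has
weight $-2$, so it vanishes by ($*$). Hence this derivation kills $w$, that is, $\nabla w=[\sigma,w]=-2w\sigma$.
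Now (\ref{leibniz}) follows from (H3). Since the inner product is symmetric, (\ref{leibniz}) forces $\sigma^\dagger=\sigma$.
\end{proof}

Apply the Gram--Schmidt process to a fixed basis of $H$, obtaining an orthonormal basis $b_1(t),b_2(t),\dots$.
The only square roots taken are those of positive rational functions of $t^2$. So each $b_k(t)$ is meromorphic at $t=0$,
and we view it as an element of $H(\!(t)\!)$. Let $\mathcal L$ be the $\R[\![t]\!]$-span of the $b_k(t)$.

\begin{Lemma}\label{lattice}
The lattice $\mathcal L$ is stable under $B$, $h$, $\eta$, their adjoints, and $\nabla$.
\end{Lemma}

\begin{proof}
As $\omega_t\geq\pi^*\omega_Y$, the pull-back of any form on $Y$ has pointwise $\omega_t$-norm bounded independently of $t$.
The same holds for $t^2\omega_X$, as $\omega_t\geq t^2\omega_X$. By (H1), the operator $\eta$ and each element of $B$ have bounded
norm as $t\to0$, and so does $h$ by (H2). Their matrices in the basis $(b_k)$ are thus meromorphic and bounded, so they have entries in
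$\R[\![t]\!]$. The adjoints have the transposed matrices.

It follows that the matrix of $\sigma$ has entries in $\R[\![t]\!]$.
Write $\nabla b_k=\sum_jC_{jk}b_j$. The matrix $C$ is triangular, by the Gram--Schmidt construction. By (\ref{leibniz}),
$C+C^{T}$ is the matrix of $2\sigma$. So $C$ has entries in $\R[\![t]\!]$ too.
\end{proof}

Define a finite increasing filtration of $H$ by
$$
H_{\leq j}:=\{a\in H\mid t^ja\in\mathcal L\},\qquad H_j:=H_{\leq j}/H_{\leq j-1}.
$$
By Lemma~\ref{lattice}, the $H_{\le j}$ are graded $B$-submodules and $[\omega_X]H_{\leq j}\subseteq H_{\leq j+2}$.
For large $k$, the lattice $\mathcal L$ lies between $t^kH[\![t]\!]$ and $t^{-k}H[\![t]\!]$. On the quotient of these two spaces
$\nabla$ is diagonalizable, with eigenspaces $t^jH$. Since $\mathcal L$ is $\nabla$-stable, we get
$\mathcal L=\prod_jt^jH_{\leq j}$. Therefore
$$
\bar H:=\mathcal L/t\mathcal L=\bigoplus_jH_j,
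$$
and $\nabla$ induces the operator $\theta$ on $\bar H$ that acts as $j$ on $H_j$.

The inner product descends to a positive definite inner product on $\bar H$. The operators in $B$, together with $h$, $\eta$, $\sigma$, $w^{\pm1}$ and their adjoints, descend as well,
and so does the form $Q=(.,w^{-1}.)$. We keep the same names for them, and (H2) and (H3) remain true on $\bar H$.
The map $\eta:H_j\to H_{j+2}$ is the one induced by $[\omega_X]$. Moreover,
\begin{equation}\label{theta}
[\theta,B]=0,\quad[\theta,h]=0,\quad[\theta,\eta]=2\eta,\quad\theta'=-\theta,\quad\theta+\theta^\dagger=2\sigma.
\end{equation}
The last two identities come from setting $t=0$ in the Leibniz rule for $Q$ and in (\ref{leibniz}), since $\nabla$ maps $\R[\![t]\!]$ into $t\R[\![t]\!]$.

\subsection{Two commuting triples}
The next lemma is the key computation. All operators in it act on $\bar H$.

\begin{Lemma}\label{triples}
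We have $\theta^\dagger=\theta$, and $(\eta,\theta,\eta^\dagger)$ and $(z,h-\theta,z^\dagger)$ are commuting $\mathfrak{sl}_2$-triples.
\end{Lemma}

\begin{proof}
Since $[\theta,\ell]=2\eta=[\sigma,\ell]$ and $\theta^\dagger=2\sigma-\theta$, we have $[\theta^\dagger,\ell]=2\eta$.
Taking adjoints gives $[\theta,\ell^\dagger]=-2\eta^\dagger$. Hence
$$
\gamma:=[\theta,\theta^\dagger]=2[\theta,\sigma]=4[\eta,\ell^\dagger]-4[\eta,\eta^\dagger]=4[\eta,z^\dagger].
$$
As $\gamma$ is self-adjoint, it also equals $4[z,\eta^\dagger]$. So
\begin{equation}\label{zz}
[z,z^\dagger]=[z,\ell^\dagger]-[z,\eta^\dagger]=h-\sigma-\tfrac14\gamma.
\end{equation}
Now $\tr(\gamma h)=0$ because $[\theta,h]=0$, and $\tr(\gamma\sigma)=0$ because $\gamma=2[\theta,\sigma]$.
Put $x:=[\theta^\dagger,z]$. Then $x^\dagger=[z^\dagger,\theta]$, and $[\theta,x]=[\gamma,z]$ because $[\theta,z]=0$. Therefore
$$
0\leq\tr(xx^\dagger)=\tr([\theta,x]z^\dagger)=\tr(\gamma[z,z^\dagger])=-\tfrac14\tr(\gamma\gamma^\dagger),
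$$
and $\gamma=0$. Thus $\theta$ is normal. Its eigenvalues are real, so $\theta=\theta^\dagger=\sigma$.
Also $\eta$ commutes with $z^\dagger$, so $\theta=[\eta,\eta^\dagger]$, and (\ref{zz}) reads $[z,z^\dagger]=h-\theta$.
The remaining relations follow from (\ref{theta}), $[z,\eta]=0$ and $[h,z]=2z$, together with their adjoints.
\end{proof}

\subsection{Proof of Theorem~\ref{split}}
We first show that $H\cong\bigoplus_jH_j$ as graded $B$-modules, following Deligne \cite{D}.
By Lemma~\ref{triples}, the $B$-linear map $\xi:=[\omega_X]$ of degree $2$ raises the filtration by two and induces
isomorphisms $\xi^j:H_{-j}\to H_j$ for all $j\ge0$. We argue, for any filtered graded $B$-module with such a map $\xi$, by induction on the least
$k\geq0$ with $H_{\leq-k-1}=0$ and $H_{\leq k}=H$. There is nothing to prove if $k=0$. If $k>0$, then
$$
H=H_{\leq-k}\oplus H'\oplus\xi^kH_{\leq-k},\qquad H':=\{a\in H_{\leq k-1}\mid\xi^ka\in H_{\leq k-1}\}.
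$$
The outer summands are isomorphic to $H_{-k}$ and $H_k$. The projection $p:H\to H'$ preserves the filtration, and it
identifies the layers of $H'$ with the $H_j$ for $|j|<k$. So the induction hypothesis applies to $H'$ with the map $p\xi$.

It remains to show that the algebra $\mathcal C:=\prod_j\END_B(H_j)$ is positive. It consists of the
$B$-endomorphisms of $\bar H$ that commute with $\theta$. A non-zero $f\in\mathcal C$ of degree $k$ commutes with $z$ and
satisfies $[h-\theta,f]=kf$. So $k\geq0$, by Lemma~\ref{triples} and ($*$).

Now let $f\in\mathcal C_0$. Write $w=w_zw_\eta$, where $w_z$ and $w_\eta$ are the Weyl elements of the two triples.
The operators $h$, $\theta$ and the homogeneous elements of $B$ are their own $Q$-adjoints up to sign, so $f'\in\mathcal C_0$.
By ($*$), $f'$ commutes with $w_z$, and hence $f^\dagger=w_\eta^{-1}f'w_\eta$. Again by ($*$), $B$ commutes with $w_\eta$.
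Thus $f^\dagger$ is $B$-linear. It commutes with the self-adjoint operators $h$ and $\theta$, so $f^\dagger\in\mathcal C_0$.
If $f$ lies in the radical of $\mathcal C_0$, then $f^\dagger f$ is nilpotent and self-adjoint, which forces $f=0$.
So $\mathcal C_0$ is semisimple. \qed

\section{Positivity of the grading}

Until $\S$\ref{spos} we work over $\R$ and fix $\bi\in I^\al$. Let $W\leq\Sigma_d$ be its stabilizer. Set
$$
\Pol:=\R[y_1,\dots,y_d,u],\qquad Z:=\Pol^W,
$$
where $u$ is a new $\Sigma_d$-invariant variable of degree $2$.
Recall that $\Pol$ is a free $Z$-module on homogeneous generators of degrees at most $g:=d(d-1)$.

\subsection{The algebra $A$}
For $\bj\in I^\al$, put
$$
\chi_\bj:=\prod_{a<b,\ j_b=j_a+1}(u+y_b-y_a).
$$
Write $\chi:=\chi_\bi$, and define the graded algebra
$$
A:=\{f\in\END_Z(\Pol)\mid f(\chi\Pol)\subseteq\chi\Pol\}.
$$

\begin{Lemma}\label{commutant}
Setting $u=0$ defines a surjection of graded algebras $A\to e(\bi)R_\al e(\bi)$.
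\end{Lemma}

\begin{proof}
Define operators $\tilde\psi_r$ on $\bigoplus_\bj\Pol\,1_\bj$ by (\ref{polyrep}), with the factor $y_{r+1}-y_r$ in the
second case replaced by $u+y_{r+1}-y_r$. They preserve $\bigoplus_\bj\chi_\bj\Pol\,1_\bj$. Indeed, in the first case
$\chi_\bj$ is $s_r$-invariant, in the second $\chi_{s_r\bj}$ divides $(u+y_{r+1}-y_r)s_r\chi_\bj$, and in the third it divides $s_r\chi_\bj$.

For $w\in W$, let $\tilde\psi_w$ be the product along the chosen reduced word, acting on $\Pol=\Pol\,1_\bi$.
It is a combination of elements of $W$ with rational functions as coefficients. So it is $Z$-linear, and hence lies in $A$.
By $\S$\ref{sklr}, it suffices to show that $A=\sum_{w\in W}\Pol\,\tilde\psi_w$.

Call a pair $a<b$ an inversion of $w$ if $w^{-1}(a)>w^{-1}(b)$. Taking products over inversions, set
$$
\Delta_w:=\prod_{i_b=i_a}(y_a-y_b),\qquad \kappa_w:=\prod_{i_b=i_a+1}(u+y_b-y_a).
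$$
Expanding the product gives $\tilde\psi_w=(\kappa_w/\Delta_w)w+(\text{shorter terms})$, where lengths are measured in $\Sigma_d$.
The linear forms $u+y_b-y_a$, for distinct ordered pairs $(a,b)$, are pairwise coprime. A factor of $\chi$
divides $w\chi$ only if its pair is not an inversion. Thus $\kappa_w$ divides $\chi$ and is coprime to $w\chi$.

The algebra $\END_Z(\Pol)$ is the nil-Hecke algebra of $W$, a product of symmetric groups; see \cite[$\S$2.2]{KL}.
It has a $\Pol$-basis of divided difference operators $\partial_w=\pm\Delta_w^{-1}w+(\text{shorter terms})$, for $w\in W$.
So if $f=\sum_vc_vv$ lies in $\END_Z(\Pol)$, and $w$ is of maximal length with $c_w\neq0$, then $p:=\Delta_wc_w$ is a polynomial.

Suppose that $f\in A$. Then the same remark applies to $\chi^{-1}f\chi=\sum_vc_v\,(v\chi/\chi)\,v$, and shows that $p\,(w\chi)/\chi$ is a polynomial.
Hence $\kappa_w$ divides $p$. Subtracting $(p/\kappa_w)\tilde\psi_w$ from $f$ removes the term in $w$ and
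changes only shorter terms. The claim follows by induction.
\end{proof}

\subsection{The varieties}
Choose integers $m$ and $N$ with
\begin{equation}\label{bounds}
2m>g,\qquad 2(N-d)\geq 2m+\deg\chi+g.
\end{equation}
Let $\mathcal G$ be the product over $i\in I$ of the Grassmannians of $n_i$-planes in $\C^N$, with tautological bundles $V_i$.
Let $\mathcal F\to\mathcal G$ be the bundle of flags
$$
\textstyle\bigoplus_iV_i=U_0\supset U_1\supset\cdots\supset U_d=0
$$
of $I$-graded subspaces such that $U_{r-1}/U_r$ is a line in degree $i_r$. It is a product of partial flag varieties.
With $y_r:=c_1(U_{r-1}/U_r)$, its cohomology is $\R[y_1,\dots,y_d]$ modulo the relations of the Grassmannians.
These relations are $W$-invariant polynomials of degree greater than $2(N-d)$. Let $\mathfrak a$ be the ideal that they generate in $\Pol$.

Let $\mathcal E:=\bigoplus_i\Hom(V_i,V_{i+1})$, a vector bundle on $\mathcal G$. Its pull-back to $\mathcal F$ has a subbundle
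$\mathcal E'$ consisting of the maps $x$ with $xU_{r-1}\subseteq U_r$ for all $r$. The Chern roots of $\mathcal E'$ are the
$y_b-y_a$ with $a<b$ and $i_b=i_a+1$. Form the bundles of lines
$$
X:=\mathbb P(\mathcal E'\oplus\mathcal O^{\oplus m})\to\mathcal F,\qquad
Y:=\mathbb P(\mathcal E\oplus\mathcal O^{\oplus m})\to\mathcal G,
$$
and let $\pi:X\to Y$ forget the flag. With $u:=c_1(\mathcal O(1))$, the projective bundle formula gives
$$
H:=H^*(X,\R)=\Pol/J,\qquad J:=\mathfrak a+u^m\chi\Pol.
$$
This ring is generated by divisor classes, so Theorem~\ref{split} applies.
The ring $H^*(Y,\R)$ is generated by $u$ and the Chern classes of the $V_i$. So $B=\pi^*H^*(Y,\R)$ is the image of $Z$ in $H$.

\begin{Lemma}\label{faithful}
The algebra $A$ acts on $H$, and the homomorphism $A\to\END_B(H)$ is bijective in all degrees $\leq0$.
\end{Lemma}

\begin{proof}
The algebra $A$ preserves $J$, because $u\in Z$ and $\mathfrak a$ is generated by elements of $Z$.
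By (\ref{bounds}), $J$ is zero in degrees $\leq g$, and it agrees with $u^m\chi\Pol$ in degrees $\leq2m+\deg\chi+g$.
Let $p$ run over the free generators of $\Pol$ over $Z$.

If $f\in A$ has degree $\leq0$ and kills $H$, then each $f(p)$ is an element of $J$ of degree $\leq g$. So $f=0$.

Conversely, a $B$-endomorphism of $H$ of degree $k\leq0$ lifts to a $Z$-endomorphism $f$ of the free module $\Pol$,
of the same degree, and $f(J)\subseteq J$. Each $u^mf(\chi p)=f(u^m\chi p)$ is an element of $J$ of degree $\leq2m+\deg\chi+g$, so it lies in
$u^m\chi\Pol$. Cancelling $u^m$ gives $f(\chi p)\in\chi\Pol$. Hence $f\in A$.
\end{proof}

\subsection{The positivity theorem}\label{spos}
We return to the algebraically closed field $F$ of characteristic zero.

\begin{Theorem}\label{positive}
Every indecomposable projective graded $R^\La_\al$-module $P$ satisfies $\qdim\END(P)\in1+q\Z[q]$.
\end{Theorem}

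\begin{proof}
By Theorem~\ref{split} and Lemma~\ref{faithful}, the identity of $A$ is a sum of orthogonal idempotents $c$ of degree zero
with each $cAc$ positive. Positivity passes to graded quotients. So by Lemma~\ref{commutant}, applied to every $\bi\in I^\al$,
the identity of $R^\La_\al$ has such a decomposition over $\R$, and hence over $\C$.
Over $\C$, refine each $c$ into primitive idempotents of the semisimple algebra $(cR^\La_\al c)_0$.
After this, each non-zero $cR^\La_\al c$ is just $\C c$ in degrees $\leq0$.
Every indecomposable projective graded module is a shift of some $R^\La_\al c$, so the theorem holds for $F=\C$.

The algebra $R^\La_\al$ is defined over $\Q$. Its indecomposable projective graded modules over $\C$, and over $F$, are
the scalar extensions of those over the algebraic closure $\overline\Q$. So the theorem holds over $\overline\Q$, and then over $F$.
\end{proof}

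\section{Graded decomposition numbers}

\subsection{Characters of vectors}
For $v\in V(\La)$ of weight $\La-\al$, define
$$
\ch v:=\sum_{\bi\in I^\al}(F_{i_d}\cdots F_{i_1}v_\La,v)\,\bi=\sum_{\bi\in I^\al}(v_\La,E_{i_1}\cdots E_{i_d}v)\,\bi.
$$
The map $\ch$ is injective, because the form is non-degenerate. It intertwines the bar-involution with $q\mapsto q^{-1}$.
Comparing (\ref{fock}) with (\ref{chspecht}), we see that
\begin{equation}\label{same}
\ch S_\mu=\ch S(\mu).
\end{equation}

\subsection{The main theorem}\label{smain}
Set $\defect(\al):=(\La,\al)-(\al,\al)/2$. Write $[\Rep R^\La]$ and $[\Proj R^\La]$ for the direct sums of the Grothendieck groups over all $\al$.

\begin{Theorem}[Brundan--Kleshchev]\label{main}
Assume that $F$ is algebraically closed of characteristic zero.
\begin{itemize}
\item[(1)] We have $\mathscr K_\al=\RPar_\al$. So the heads $D(\la)$ of the $S(\la)$, for $\la\in\RPar_\al$, are the self-dual irreducible graded $R^\La_\al$-modules.
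\item[(2)] For $\la\in\RPar_\al$ and $\mu\in\Par_\al$, we have $[S(\mu):D(\la)]_q=d_{\la,\mu}(q)$. This is zero unless $\la\unlhd\mu$.
\item[(3)] There is an $\mathscr A$-linear isomorphism $\Phi:[\Rep R^\La]\to V(\La)^*_{\mathscr A}$ with
$\Phi[D(\la)]=D_\la$ and $\Phi[S(\mu)]=S_\mu$. It intertwines $e_i$ with $E_i$.
\item[(4)] The $\mathscr A$-linear isomorphism $\Psi:V(\La)_{\mathscr A}\to[\Proj R^\La]$ given by
$q^{\defect(\al)}G_\la\mapsto[P(\la)]$, for $\la\in\RPar_\al$, intertwines $F_i$ with $q^{1-(\La-\al,\al_i)}f_i$ on the weight space $\La-\al$.
\item[(5)] If $\eps_i(\la)>0$, then $D(\la)$ is, up to shift, the socle of $f_iD(\tilde e_i\la)$. So our labelling of irreducible modules
agrees with Grojnowski's labelling by the crystal.
\end{itemize}
\end{Theorem}

The intertwining properties in (3) and (4), with the values in weight $\La$, determine $\Phi$ and $\Psi$. So these are the maps called $\eps$ and $\delta$ in \cite{BK2}.

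\begin{proof}
Let $\la\in\mathscr K_\al$. By Theorem~\ref{positive} and (S3), we have $\sum_\mu m_{\la,\mu}(q)^2\in1+q\Z[q]$.
All the $m_{\la,\mu}(q)$ have non-negative coefficients and $m_{\la,\la}(q)=1$. Hence
$$
m_{\la,\mu}(q)\in\delta_{\la,\mu}+q\Z[q]\qquad(\mu\in\Par_\al).
$$
By (S2), the square matrix $(m_{\la,\mu}(q))_{\la,\mu\in\mathscr K_\al}$ is unitriangular. So there are unique vectors
$D'_\la\in V(\La)$, for $\la\in\mathscr K_\al$, such that
\begin{equation}\label{dprime}
S_\mu=\sum_{\la\in\mathscr K_\al}m_{\la,\mu}(q)D'_\la
\end{equation}
for all $\mu\in\mathscr K_\al$. By (\ref{same}), $\ch D'_\la=\ch D(\la)$. Since $\ch$ is injective on $V(\La)$, it follows that $D'_\la$ is non-zero and
bar-invariant, and that (\ref{dprime}) holds for all $\mu\in\Par_\al$.

Let $V_0$ be the $\Z[q]$-span of the dual-canonical basis. By (V2), $S_\mu$ lies in $V_0$. Modulo $qV_0$ it is congruent to $D_\mu$ if $\mu$ is
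restricted, and to $0$ otherwise. Inverting the unitriangular matrix shows that $D'_\la\equiv S_\la\pmod{qV_0}$.
By (V1), the only bar-invariant vector in $qV_0$ is zero. As $D'_\la\neq0$, we conclude that $\la$ is restricted and $D'_\la=D_\la$.
Now compare (\ref{dprime}) with (\ref{ddef}). For restricted $\mu$ we have $d_{\mu,\mu}(q)\neq0$, so $\mu\in\mathscr K_\al$. This proves (1).
The same comparison gives $m_{\la,\mu}(q)=d_{\la,\mu}(q)$, and with (S2) this proves (2).

For (3), define $\Phi$ by $[D(\la)]\mapsto D_\la$. It preserves characters, so $\Phi[S(\mu)]=S_\mu$ by (\ref{same}).
Both $e_i$ and $E_i$ act on characters by deleting a final letter $i$ and killing words that end otherwise. So $\Phi$ intertwines them.

For (4), put $\langle v,v'\rangle:=q^{\defect(\al)}(\overline v,v')$ for $v$ of weight $\La-\al$, and $\langle[P],[M]\rangle:=\qdim\HOM(P,M)$.
Both pairings are anti-linear in the first argument. Checking on bases gives $\langle\Psi v,x\rangle=\langle v,\Phi x\rangle$.
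Let $a:=(\La-\al,\al_i)$. Since $\defect(\al+\al_i)=\defect(\al)+a-1$, we have $\langle q^{a-1}F_iv,v'\rangle=\langle v,E_iv'\rangle$.
As $f_i$ is left adjoint to $e_i$, statement (4) is the transpose of (3).

Finally, (3) and (V3) imply that $\eps_i(D(\nu))=\eps_i(\nu)$ for all restricted $\nu$. They also show that every composition factor $L$ of $e_iD(\la)$ with
$\eps_i(L)=\eps_i(\la)-1$ is a shift of $D(\tilde e_i\la)$. By (B1), the socle of $e_iD(\la)$ is such a factor.
By adjunction, a shift of $D(\la)$ is then a quotient of $f_iD(\tilde e_i\la)$, and (5) follows from (B2).
\end{proof}

\subsection{The Khovanov--Lauda conjecture}
Letting $\La$ grow recovers the statement for $R_\al$ itself, as in \cite{BK2}.
Let $U^-_\al$ be the $\Q(q)$-span of the monomials $F_{i_d}\cdots F_{i_1}$, for $\bi\in I^\al$, in the quantum group.

\begin{Corollary}
The isomorphism $U^-_\al\to\Q(q)\otimes_{\mathscr A}[\Proj R_\al]$ of Khovanov and Lauda, which sends $F_{i_d}\cdots F_{i_1}$ to $[R_\al e(\bi)]$,
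takes the canonical basis to the classes of the projective covers of the self-dual irreducible modules.
\end{Corollary}

\begin{proof}
Up to shift, $R_\al$ has finitely many irreducible graded modules, all finite dimensional \cite[$\S$2.5]{KL}.
Choose $\La$ so large that they all factor through $R^\La_\al$, and that $x\mapsto xv_\La$ is injective on $U^-_\al$.
This map then carries the canonical basis of $U^-_\al$ onto $\{G_\la\mid\la\in\RPar_\al\}$.
The coefficient of $G_\la$ in $F_{i_d}\cdots F_{i_1}v_\La$ is the coefficient of $\bi$ in $\ch D_\la$, which is $\qdim e(\bi)D(\la)$ by the proof of Theorem~\ref{main}.
Being bar-invariant, this is also the graded multiplicity in $R_\al e(\bi)$ of the projective cover of $D(\la)$ over $R_\al$.
Since the monomials span $U^-_\al$, the corollary follows.
\end{proof}

\end{document}
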